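\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,tabularx,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\newcolumntype{Y}{>{\raggedright\arraybackslash}X}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em}

\title{\Large Replacing the Mediator in Strategic Advice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A biased expert can advise a principal face to face or through a trusted mediator. We show that, to first order in the bias, three rounds of face-to-face talk are as good as any mediator. In the Crawford--Sobel model with general smooth preferences and any smooth positive density, the ratio of the two optimal losses tends to one as the bias vanishes. The equilibria are exact and use no correlation device. With quadratic losses, the result holds for states of any dimension. The number three cannot be lowered: with quadratic losses on the line, one round falls short for every non-uniform prior, and two rounds fall short for an open set of priors. As an application, we show that correlation between the conflict and the expert's information can reverse the case for publishing news about the conflict.
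\end{abstract}

\section{Introduction}

A go-between can learn things that an adviser would not say to a decision maker directly. Suppose a hospital board must decide how large to make a new unit. The head of the unit knows the need, and would like slightly more beds than the board would. An outside consultant can hear her in confidence and pass on a deliberately noisy recommendation. The noise discourages exaggeration, and the board ends up better informed.

The board and the head could instead hold several meetings. Everything she says is then heard by the board, and every random device they use is seen by both. How much is lost by doing without the consultant? For a uniform prior and quadratic losses, \citet{GHPS} show that nothing is lost when the bias is small. In that example, however, even a single message matches the mediator to first order in the bias. As we shall see, no other prior has this property under quadratic losses. The example therefore leaves open whether conversation can replace a mediator when the mediator's advantage is substantial.

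\paragraph{The main result.} It can. In the general model of \citet{CS} with bias $b$, the best mediator and the best three-round conversation both lose $\kappa b+o(b)$, for the same constant $\kappa>0$. Three rounds also reproduce the first-order errors of any mediator, optimal or not (Theorem~\ref{thm:main}). With quadratic losses, the two optimal losses agree to first order in every dimension (Theorem~\ref{thm:multi}).

\paragraph{How talk imitates a mediator.} A mediator makes the expert report before the noise is drawn, and he hides her report when the noise strikes. Conversation can do both. The expert first names a long list of well-separated states that includes her own. This says almost nothing about where the state is. It nevertheless commits her, because only one entry is near her ideal action. A public lottery then selects part of the list, and she says whether she belongs to that part. Occasionally the talk stops there. Otherwise she names her entry.

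\paragraph{Three is the right number.} One round can be worse than three by an arbitrarily large factor. Two rounds, the format of \citet{KM}, fall short at first order for an open set of priors (Theorem~\ref{thm:fewer}).

\paragraph{Public information.} \citet{JR} show that the best public study of the conflict depends on the communication protocol, and that full revelation is best under mediation. They assume that the conflict is independent of the expert's type, and leave correlation open. We treat correlated small conflicts for a class of priors that includes the uniform. Under mediation and conversation alike, the principal should reveal everything if the correlation is negative and nothing if it is positive (Proposition~\ref{prop:study}).

\subsection{Related literature}

Table~\ref{tab:lit} places the paper among its neighbours.

\begin{table}[t]
\centering\small
\caption{Earlier results and this paper}\label{tab:lit}
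\renewcommand{\arraystretch}{1.2}
\begin{tabularx}{\textwidth}{@{}>{\raggedright\arraybackslash}p{0.2\textwidth}YY@{}}
\toprule
Literature & What is known & What is added\\
\midrule
Communication protocols & Talk matches mediation in particular quadratic games. & Three rounds match it to first order in general, and two do not.\\
Replacing a mediator & It can be done with a third player or a correlation device. & Two players need neither when the conflict is small.\\
Small conflicts & One-round equilibria are understood to first order. & Further rounds bring a first-order gain.\\
Information about the conflict & Under mediation, an independent conflict should be revealed. & Positive correlation can reverse this.\\
\bottomrule
\end{tabularx}
\end{table}

\emph{Communication protocols.} \citet{AH} characterize long cheap talk in finite games. In the uniform--quadratic model, \citet{KM} show that a second round helps. The closest result to ours is Theorem~3 of \citet{GHPS}: in that model, two rounds attain the mediated optimum if $b\le1/8$, and no finite conversation does if $1/8<b<1/2$. \citet{CGHP} study longer conversations at these larger biases. \citet{AR} find a class of quadratic games in which one round equals mediation.

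\emph{Replacing a mediator.} General implementation results use additional players \citep{Forges,Kuwahara} or a correlation device \citep{VF}. For two players on their own, a mediator can be strictly better than any conversation \citep{AGT}.

\emph{Small conflicts.} \citet{Dilme} gives the first-order theory of one-round equilibria. Our one-round constant belongs to that theory, and we include only the short lower bound that we need.

\emph{Borrowed ideas.} Jointly controlled lotteries come from \citet{AM}. Using them to break off a conversation is due to \citet{KM}. Pooling distant types so that they can separate later resembles the separable groups of \citet{GSTW}, where the principal acts repeatedly. The benefit of rare noise is the theme of \citet{BBK}. Our lower bounds combine the envelope formula with obedience, as \citet{GHPS} do for the uniform prior.

\paragraph{Roadmap.} Section~\ref{sec:model} gives the model and Section~\ref{sec:talk} the conversation. Section~\ref{sec:main} proves that three rounds suffice, and Section~\ref{sec:fewer} that fewer do not. Section~\ref{sec:study} turns to public information, and Section~\ref{sec:end} concludes. The appendices contain the remaining proofs.

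\section{Model}\label{sec:model}

\subsection{Players, states and payoffs}

An expert (she) observes $\theta\in[0,1]$, which has density $f>0$. A principal (he) chooses $a\in[0,1]$. His loss is $R(a,\theta)$ and hers is $S(a,\theta,b)$, where $b\ge0$ is small. The functions $f,R,S$ are $C^3$, with
\[
R_{aa},S_{aa}>0,\qquad R_{a\theta},S_{a\theta}<0,\qquad R_a(\theta,\theta)=S_a(\theta,\theta,0)=0.
\]
Thus states are labelled by the principal's ideal action, which the expert shares at $b=0$. We normalize $R(\theta,\theta)=S(\theta,\theta,b)=0$. The \emph{marginal conflict} is $\tau(\theta)=-S_{ab}(\theta,\theta,0)$. It may change sign, but is not identically zero.

Write $S^0=S(\cdot,\cdot,0)$. Taylor's theorem gives
\begin{equation}\label{eq:taylor}
R_a=(a-\theta)\rho,\qquad S^0_\theta=-(a-\theta)\sigma,\qquad S=S^0+b\,e.
\end{equation}
Here $\rho(a,\theta)$ and $\sigma(a,\theta)$ are positive and $C^1$. The function $e(a,\theta,b)$ is $C^1$, with $|e|\le C|a-\theta|$ and $e_\theta(\theta,\theta,0)=\tau(\theta)$. Both $R/(a-\theta)^2$ and $S^0/(a-\theta)^2$ extend to positive continuous functions. Throughout, $c$ and $C$ are positive constants independent of $b$, and limits are taken as $b\downarrow0$.

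\subsection{Conversation and mediation}

In a \emph{$T$-round conversation}, the players exchange simultaneous public messages $T$ times, and then the principal acts. Messages are costless and unrestricted. Nobody can commit to anything. Let $L_T(b)$ be the infimum of the principal's expected loss over perfect Bayesian equilibria.

A \emph{mediated outcome} is a lottery $\mu(da\mid\theta)$ for each type, subject to two conditions. Each type weakly prefers her own lottery to every other, and recommendations are \emph{obedient}: $\E[R_a(a,\theta)\mid a]=0$. Let $L_M(b)$ be the infimum of the principal's loss over these outcomes. An equilibrium of a conversation of any length induces a mediated outcome, so $L_M\le L_T$.

In a mediated outcome, let $W(\theta)=\E[S\mid\theta]$. As a minimum over reports, $W$ is Lipschitz. The envelope theorem and \eqref{eq:taylor} give
\begin{equation}\label{eq:env}
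W'(\theta)=\E[S_\theta\mid\theta]\ \text{ a.e.},\qquad W\ge-Cb^2.
\end{equation}
The \emph{error measure} of the outcome is
\[
m_b(da,d\theta)=b^{-1}(a-\theta)^2\mu(da\mid\theta)f(\theta)\,d\theta.
\]
It records which errors are made in which states. A weak limit of $m_b$ determines both players' expected losses up to $o(b)$.

\section{A Conversation in Three Rounds}\label{sec:talk}

A \emph{list} is a finite collection of \emph{entries}, which are disjoint sets of types. For a nonempty subset $A$ of a list, let $a_A$ be the principal's best action when he learns that the expert named this list and that her entry is in $A$. Write $a_i=a_{\{i\}}$. Fix $M>0$. A \emph{plan} gives weights $\pi_A\ge0$ to the subsets of each list, including the empty one, with sum $M$ on each list. The conversation runs as follows.
\begin{enumerate}[label=\arabic*.]
\item The expert names a list that contains her type. A public lottery draws a subset $A$ with probability $\pi_A/M$.
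\item She says whether her entry is in $A$. If she says yes, a second lottery ends the talk with probability $Mb$, and the principal takes $a_A$.
\item If the talk continues, she names an entry $i$ consistent with her answer, and he takes $a_i$.
\end{enumerate}
For each lottery, both players append an independent uniform number to their messages, and the sum modulo one decides. Neither can affect its distribution alone. Unused messages are read as fixed used ones, and messages after the end are ignored.

A type $\theta$ who behaves as entry $i$ throughout expects to lose
\begin{equation}\label{eq:Lambda}
\Lambda_i(\theta)=S(a_i,\theta,b)+b\sum_{A\ni i}\pi_A\bigl[S(a_A,\theta,b)-S(a_i,\theta,b)\bigr].
\end{equation}
She could also choose her entry after seeing $A$. The next lemma shows that this freedom is worthless.

\begin{lemma}[Sparse lists commit the expert]\label{lem:commit}
Suppose that the actions $a_i$ on each list are at least $D$ apart, where $b/D^2\to0$. Suppose also that each type $\theta$ in each entry $i$ has $|a_i-\theta|^2\le b$ and
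\begin{equation}\label{eq:static}
\Lambda_i(\theta)\le\Lambda_{i'}(\theta)\quad\text{for every entry $i'$ of every list.}
\end{equation}
Then truthful play is the outcome of a perfect Bayesian equilibrium for all small $b$.
\end{lemma}

\begin{proof}
The principal's actions are best responses by definition. Let the expert continue optimally after any deviation of her own. Given the list and $A$, her remaining choice amounts to choosing an entry $i$. It costs her $S^0(a_i,\theta)+O(b)$, whatever $A$ is.

We have $c|a-\theta|^2\le S^0\le C|a-\theta|^2$. Fix $\eta\in(0,1/2)$ with $C\eta^2<c/4$. If some action $a_i$ on the list is within $\eta D$ of $\theta$, all others are at least $D/2$ away. Then $i$ is best for every $A$, and naming this list costs $\Lambda_i(\theta)$. By \eqref{eq:static} this is no improvement. If no action is within $\eta D$, the list costs at least $c\eta^2D^2-O(b)$, while truthful play costs $O(b)$.
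\end{proof}

The actions $a_A$ do not depend on the plan, so $\Lambda_i$ is affine in $\pi$. This will let us turn approximate equilibria into exact ones.

\begin{lemma}[Near misses give an exact hit]\label{lem:hit}
Let $\mathcal P$ be a compact convex set and $z$ a point in a finite-dimensional normed space. Suppose that for every $r$ with $\|r\|\le\delta$, some point of $\mathcal P$ is within $\delta$ of $z+r$. Then $z\in\mathcal P$.
\end{lemma}

\begin{proof}
Otherwise a linear functional $\ell$ of norm one is positive on $\mathcal P-z$. Choose $r$ with $\|r\|=\delta$ and $\ell(r)=-\delta$. The corresponding $P\in\mathcal P$ has $\ell(P-z)\le0$, a contradiction.
\end{proof}

\section{Three Rounds Replace the Mediator}\label{sec:main}

\subsection{Rare recommendations}

Think of a mediator who usually passes on the report, but recommends a fixed action $\alpha$ with probability $b\,j(\theta)$. For $\alpha\in(0,1)$ and piecewise continuous $j$, define
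\[
O_\alpha j=\int_0^1 jR_a(\alpha,\theta)f\,d\theta,\qquad
\Gamma_\alpha j(\theta)=j(\theta)S^0(\alpha,\theta)-\int_0^\theta j(x)S^0_\theta(\alpha,x)\,dx.
\]
A \emph{signal} is a pair $(\alpha,j)$ with $j\ge0$, $\int j>0$ and $O_\alpha j=0$. The last condition is obedience. A \emph{scheme} $J$ is a finite family of signals $(\alpha_k,j_k)$, and $\Gamma J=\sum_k\Gamma_{\alpha_k}j_k$.

Put $\bar\tau(\theta)=\int_0^\theta\tau$. The scheme is \emph{balanced} if $\Gamma J-\bar\tau$ is constant. This is the envelope condition \eqref{eq:env} at order $b$. The scheme's error measure $m_J$ is defined by
\[
\int q\,dm_J=\sum_k\int_0^1q(\alpha_k,\theta)(\alpha_k-\theta)^2j_kf\,d\theta.
\]

\begin{lemma}[Two adjustable signals]\label{lem:control}
Let $\alpha_1=1/3$, $\alpha_2=2/3$ and $Z=S^0(\alpha_1,\cdot)+S^0(\alpha_2,\cdot)>0$. For $k=1,2$:
\begin{enumerate}
\item There are signals $(\alpha_k,\nu_k)$ with $\inf\nu_k>0$ and $\Gamma_{\alpha_k}\nu_k$ constant.
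\item There are linear maps $X_k,Y_k$ on piecewise continuous functions such that
\[
O_{\alpha_k}X_kr=O_{\alpha_k}Y_kr=0,\qquad \sum_k\Gamma_{\alpha_k}X_kr=r,\qquad\sum_kS^0(\alpha_k,\cdot)Y_kr=r.
\]
Each of $X_kr$ and $Y_kr$ is the sum of $r/Z$, a Lipschitz function and a multiple of $\one_{\theta>\alpha_k}$. The Lipschitz norm and the multiple are $O(\|r\|_\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\Gamma_\alpha1$ is constant, and $\Gamma_\alpha\one_{\theta>\alpha}=0$ because $S^0(\alpha,\alpha)=0$. Also $O_\alpha\one_{\theta\le\alpha}>0>O_\alpha\one_{\theta>\alpha}$. A positive combination of these two indicators gives (i).

The function $x=r/Z+\int_0^\theta rZ'/Z^2$ solves $xZ-\int_0^\theta xZ'=r$. Let $X_kr$ be $x$ plus the multiple of $\one_{\theta>\alpha_k}$ that makes $O_{\alpha_k}$ vanish.

Finally put $Y_1r=r/Z+yS^0(\alpha_2,\cdot)$ and $Y_2r=r/Z-yS^0(\alpha_1,\cdot)$. The function $y$ enters the two obedience conditions through two linear functionals. They are independent, because the density of the $k$th changes sign only at $\alpha_k$. We can therefore meet both conditions by choosing $y$, linearly in $r$, from a fixed two-dimensional space of smooth functions.
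\end{proof}

Balanced schemes exist: take $j_k=t\nu_k+X_k\bar\tau$ with $t$ large.

\subsection{Conversation implements every balanced scheme}

\begin{proposition}[Implementation]\label{prop:implement}
For every balanced $J$ there are three-round equilibria, one for each small $b$, whose error measures converge weakly to $m_J$.
\end{proposition}

\begin{proof}
We may assume that the first two signals of $J$ are $(\alpha_k,\eta\nu_k)$ for some $\eta>0$. Otherwise we add them, which preserves balance, and let $\eta\to0$ sufficiently slowly.

\emph{Step 1: the lists.} Let $n=\lceil b^{-1/4}\rceil$, $h=n^{-3}$ and $t_i=ih$. Then $b/h\to0$ and $h^2/b\to0$. The entries are the $n^3$ cells $(t_{i-1},t_i]$, with $0$ added to the first. The lists are the residue classes of $i$ modulo $n^2$. Each of the $n$ \emph{blocks} $(\frac{l-1}n,\frac ln]$ contains one cell from each list. Lemma~\ref{lem:commit} applies with $D=1/(2n)$ once \eqref{eq:static} holds.

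The action $a_i$ solves $\int_{t_{i-1}}^{t_i}(a_i-\theta)\rho f\,d\theta=0$. It is therefore at least $ch$ from both ends of its cell. Since $S_{a\theta}<0$, we get $\Lambda_{i+1}'-\Lambda_i'\le-ch+O(b)<0$. Hence \eqref{eq:static} holds if $\Lambda_i(t_i)=\Lambda_{i+1}(t_i)$ for all $i<n^3$. This says that the numbers
\[
P_i(\pi)=\frac1b\Bigl[\Lambda_i(t_{i-1})-\sum_{l<i}\bigl(\Lambda_l(t_l)-\Lambda_l(t_{l-1})\bigr)\Bigr]
\]
are all equal.

\emph{Step 2: an expansion.} On cell $l$ we have $S(a_l,\theta,b)=O(h^2+bh)=o(b)$. The function $\sigma/(\rho f)$ is Lipschitz, so the equation for $a_l$ gives $\int_{t_{l-1}}^{t_l}S^0_\theta(a_l,\theta)\,d\theta=O(h^3)=o(bh)$. Substituting \eqref{eq:taylor} into \eqref{eq:Lambda}, we obtain, uniformly over cells and plans,
\begin{equation}\label{eq:P}
P_i=\sum_{A\ni i}\pi_AS^0(a_A,t_i)-h\sum_{l<i}\sum_{A\ni l}\pi_AS^0_\theta(a_A,t_l)-\bar\tau(t_i)+o(1).
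\end{equation}
Likewise, for continuous $q$, truthful play gives
\begin{equation}\label{eq:m}
\int q\,dm_b=h\sum_i\sum_{A\ni i}\pi_A\,q(a_A,t_i)(a_A-t_i)^2f(t_i)+o(1).
\end{equation}

\emph{Step 3: sampling.} Take $r\in\R^{n^3}$ with $\|r\|_\infty\le\varepsilon$. For a list $s$, let $r^s$ be the step function that equals $r_i$ on the block of cell $i$, for each $i\in s$. Let $\bar r$ be the average of the $r^s$ over lists. Define
\[
j_k^s=j_k+X_k\bar r+Y_k(r^s-\bar r)\quad(k=1,2),\qquad j^s_k=j_k\quad(k>2).
\]
Fix $\varepsilon$ so small that $j^s_k\ge j_k/2$ for all such $r$, and let $K$ bound all the $j^s_k$. Each $j^s_k$ is obedient. Its oscillation on a block is $o(1)$, apart from a bounded number of blocks. Riemann sums along a list therefore approximate the corresponding integrals, uniformly in $r$ and $s$.

Form a random subset $A_k$ of list $s$ by including each cell $i$ independently with probability $j^s_k(t_i)/K$. Define the plan $\pi(r)$ by $\pi_A=K\sum_k\Prob(A_k=A)$. Its total weight $M$ is $K$ times the number of signals.

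We claim that, conditional on $i\in A_k$, the action $a_{A_k}$ converges in probability to $\alpha_k$, uniformly in $i$ and $r$. This action is the zero of
\[
F(a)=n^2\sum_{l\in A_k}\int_{t_{l-1}}^{t_l}R_a(a,\theta)f\,d\theta,
\]
a sum of $n$ independent terms of size $O(1/n)$. Conditioning affects one term. So $F(\alpha_k)$ has variance $O(1/n)$ and mean $O_{\alpha_k}j^s_k/K+o(1)=o(1)$. Also $F'\ge c|A_k|/n$, and $|A_k|/n$ concentrates around $\int j^s_k/K\ge c$. This proves the claim. For any continuous $\phi$ it follows that
\begin{equation}\label{eq:sample}
\sum_{A\ni i}\pi_A\,\phi(a_A,t_i)=\sum_kj^s_k(t_i)\phi(\alpha_k,t_i)+o(1),\qquad i\in s.
\end{equation}

Insert \eqref{eq:sample} into \eqref{eq:P}. The double sum averages over all lists, so the terms $Y_k(r^s-\bar r)$ cancel in it. Let $\bar P$ be the constant $\Gamma J-\bar\tau$. Lemma~\ref{lem:control} gives
\begin{equation}\label{eq:near}
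P_i(\pi(r))=\bar P+\bar r(t_i)+(r^s-\bar r)(t_i)+o(1)=\bar P+r_i+o(1).
\end{equation}
In the same way, \eqref{eq:m} becomes $\int q\,dm_b=\int q\,dm_J+O(\|r\|_\infty)+o(1)$.

\emph{Step 4: an exact equilibrium.} Let $\delta_b\to0$ bound the error in \eqref{eq:near}. Apply Lemma~\ref{lem:hit} to the image under $P$ of the closed convex hull of $\{\pi(r):\|r\|_\infty\le\delta_b\}$. Some plan in this hull has $P_i=\bar P$ for every $i$. By Step~1 it yields an equilibrium. Its error measure converges to $m_J$, because $m_b$ is affine in the plan and $\delta_b\to0$.
\end{proof}

\subsection{A mediator can do no more}

For a continuous function $q$ of either sign, let $\kappa_q$ be the infimum of $\int q\,dm_J$ over balanced schemes.

Consider a finite signed measure $w$ on $[0,1]$ of total mass zero. Write its Lebesgue decomposition as $w=\omega\,d\theta+w^s$, and put $\lambda(\theta)=w((\theta,1])$. We call $w$ a \emph{certificate for $q$} if $w^s\le0$ and there are numbers $g(a)$ such that
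\begin{equation}\label{eq:cert}
f(\theta)\bigl[(a-\theta)^2q(a,\theta)+g(a)R_a(a,\theta)\bigr]+\lambda(\theta)S^0_\theta(a,\theta)-\omega(\theta)S^0(a,\theta)\ge0
\end{equation}
for all $a\in(0,1)$ and all $\theta$ outside one null set.

\begin{lemma}[Certificates]\label{lem:cert}
\leavevmode
\begin{enumerate}
\item Given a certificate for $q$, any mediated outcomes with $b\to0$ and $\E(a-\theta)^2\to0$ satisfy $\liminf\int q\,dm_b\ge\int\lambda\tau$.
\item If $\kappa_q>-\infty$, some certificate for $q$ has $\int\lambda\tau=\kappa_q$.
\end{enumerate}
\end{lemma}

Appendix~\ref{app:cert} gives the proof.

\subsection{The main result}

\begin{theorem}[Three rounds replace any mediator]\label{thm:main}
In the model of Section~\ref{sec:model}:
\begin{enumerate}
\item Suppose that mediated outcomes along a sequence $b\to0$ have error measures converging weakly to $m$. Then there are three-round equilibria, one for each small $b$, whose error measures converge weakly to $m$.
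\item There is $\kappa\in(0,\infty)$ such that
\[
L_M(b)=\kappa b+o(b)\quad\text{and}\quad L_T(b)=\kappa b+o(b)\ \text{ for every }T\ge3.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The measures $m_J$ of balanced schemes form a nonempty convex set, since schemes can be scaled and joined. If $m$ were outside its weak closure, some continuous $q$ would satisfy $\int q\,dm<\kappa_q$. The masses of the $m_b$ are bounded, so $\E(a-\theta)^2\to0$, and Lemma~\ref{lem:cert} gives a contradiction. Thus $m$ is a limit of measures $m_J$. Weak convergence of finite positive measures on $[0,1]^2$ is metrizable, so Proposition~\ref{prop:implement} and a diagonal argument give the equilibria.

(ii) Take $q=R/(a-\theta)^2$ and $\kappa=\kappa_q$. Proposition~\ref{prop:implement} gives $\limsup L_3/b\le\kappa$. Nearly optimal mediated outcomes therefore have $\E(a-\theta)^2=O(b)$, and Lemma~\ref{lem:cert} gives $\liminf L_M/b\ge\kappa$. Finally $L_M\le L_T\le L_3$.

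To see that $\kappa>0$, choose a smooth $\lambda$ that vanishes at $0$ and $1$ and has $\int\lambda\tau>0$. Set $\omega=-\lambda'$ and $g(\theta)=\lambda(\theta)\sigma(\theta,\theta)/(f(\theta)\rho(\theta,\theta))$. By \eqref{eq:taylor}, the terms of \eqref{eq:cert} that involve $g$, $\lambda$ and $\omega$ sum to $O((a-\theta)^2)$. A small positive multiple of $(g,\lambda,\omega)$ is therefore a certificate, and Lemma~\ref{lem:cert}(i) applies.
\end{proof}

The conversation does not rely on the states being ordered.

\begin{theorem}[Any number of dimensions]\label{thm:multi}
Let states and actions lie in a compact convex set $\Theta\subset\R^d$ with nonempty interior, and let $f$ be a positive $C^1$ density on $\Theta$. Let the losses be $|a-\theta|^2$ and $|a-\theta-b\beta|^2$, for a fixed vector $\beta\ne0$. Then Theorem~\ref{thm:main}(ii) holds.
\end{theorem}

The proof is in Appendix~\ref{app:multi}. It uses the same three rounds, with lists drawn from lattices.

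\subsection{What the theorems say}

\emph{Why a small conflict matters.} Incentives require noise with probability of order $b$. A list commits the expert when its gaps are much wider than $\sqrt b$. It resembles the prior when its gaps are much narrower than one. A small conflict leaves room for both.

\emph{Where the privacy comes from.} A mediator's recommendation is more likely under some types than under others. A random subset of a long list has the same effect, because it contains more entries from some regions than from others. The principal sees the subset, but when the talk stops he does not learn which member he faces.

\section{Why Fewer Rounds Fall Short}\label{sec:fewer}

Return to $[0,1]$ and take quadratic losses with bias $b\beta(\theta)$, where $\beta>0$ is smooth. Thus $R=(a-\theta)^2$, $S=(a-\theta)^2-2b\beta(\theta)(a-\theta)$ and $\tau=2\beta$. Define
\[
\psi(\theta)=(1-\theta)\frac{f'(\theta)}{f(\theta)},\qquad
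\lambda^*(\theta)=\int_\theta^1\Bigl(\frac{1-x}{1-\theta}\Bigr)^2f(x)\,dx.
\]

\begin{lemma}[A closed form]\label{lem:closed}
We have $\kappa\le2\int\lambda^*\beta$, with equality if $\psi$ is nondecreasing. For $\beta\equiv1$ the bound equals $2\,\E[\theta(1-\theta)]$.
\end{lemma}

\begin{theorem}[Three rounds are needed]\label{thm:fewer}
Let $\beta\equiv1$ and $\kappa_1=\frac23\iint_{x<\theta}f(x)^{2/3}f(\theta)^{1/3}\,dx\,d\theta$.
\begin{enumerate}
\item One round gives $\liminf L_1(b)/b\ge\kappa_1$, and $\kappa_1>\kappa$ unless $f$ is uniform. The ratio $\kappa_1/\kappa$ is unbounded across priors.
\item If $\psi'>0$ on $[0,1]$, then $\liminf L_2(b)/b>\kappa$.
\end{enumerate}
\end{theorem}

Both results are proved in Appendix~\ref{app:fewer}. The condition in (ii) is open in $C^2$, and it holds for every decreasing exponential density.

\paragraph{An example.} For $f\propto e^{-6\theta}$ we get $\kappa_1\approx0.267$ and $\kappa\approx0.224$. In the limit, three rounds cut the one-round loss by at least $16\%$. No mediator cuts it further, and two rounds do not cut it as far.

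\paragraph{Why two rounds fail.} When $\psi'>0$, a nearly optimal mediator exposes most types to a small risk of an action near $1$. With two rounds, the last message splits the remaining types into intervals. An interval that leads to an action near $1$ must consist mostly of high types. High types are scarce, so few low types can be exposed to the risk. The middle round of Section~\ref{sec:talk} removes this obstacle by allowing pools that are not intervals.

\section{Public Information About a Correlated Conflict}\label{sec:study}

Let the losses be $(a-\theta)^2$ and $(a-\theta-bB)^2$. Neither player observes $B\in\{B_L,B_H\}$, where $0<B_L<B_H$ and both values have positive probability. Given $B$, the type has a smooth positive density $f_L$ or $f_H$. Before talking, the players see the report of a public study of $B$ with finitely many reports. This is the problem of \citet{JR} without their forecasting motive, but with correlation allowed.

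A report that puts probability $p$ on $B_H$ leaves the density $f_p=(1-p)f_L+pf_H$ and the bias $b\beta_p(\theta)$, where $\beta_p=B_L+(B_H-B_L)pf_H/f_p$. Let $\kappa(p)$ be the resulting constant. By Theorem~\ref{thm:main}, a study leaves the principal with loss $b\,\E[\kappa(p)]+o(b)$, under mediation and under three-round conversation.

\begin{proposition}[The sign of the correlation decides]\label{prop:study}
Suppose that $\psi$ is nondecreasing for both $f_L$ and $f_H$, and that $f_L\neq f_H$. Under either protocol:
\begin{enumerate}
\item If $f_H/f_L$ is nondecreasing, each informative study is strictly worse than no study for all small $b$.
\item If $f_H/f_L$ is nonincreasing, each study that does not reveal $B$ is strictly worse than full revelation for all small $b$.
\end{enumerate}
\end{proposition}

\begin{proof}
The condition on $\psi$ says that $u\mapsto f(1-e^{-u})$ is log-convex. Mixtures preserve this property, so Lemma~\ref{lem:closed} gives
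\[
\kappa(p)=2\iint_{\theta<x}\Bigl(\frac{1-x}{1-\theta}\Bigr)^2f_p(x)\beta_p(\theta)\,d\theta\,dx.
\]
Direct calculation shows that
\[
f_p(x)\beta_p(\theta)=f_p(x)\beta_p(x)-(B_H-B_L)\frac{p(1-p)}{f_p(\theta)}\bigl[f_H(x)f_L(\theta)-f_L(x)f_H(\theta)\bigr].
\]
The first term is affine in $p$. The ratio $p(1-p)/f_p$ has second derivative $-2f_Lf_H/f_p^3<0$ in $p$. The bracket is nonnegative in case (i) and nonpositive in case (ii), and it is not identically zero. So $\kappa(p)$ is strictly convex in (i) and strictly concave in (ii). Since posteriors average to the prior, Jensen's inequality completes the proof.
\end{proof}

Under independence $\kappa(p)$ is affine, and the gain from revelation that Jain and Roy find under mediation is of order $b^2$. Correlation acts at order $b$. Take $f_H$ uniform and $f_L\propto e^{-k\theta}$. For any $k>0$, however small, silence beats full revelation once the conflict is small enough. This happens even though the study would also inform the principal about $\theta$.

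\section{Discussion and Conclusion}\label{sec:end}

\subsection{Implications}

\emph{The uniform example hides the value of conversation.} With quadratic losses and constant bias, it is the only prior in our class at which further rounds bring no first-order gain.

\emph{Meetings substitute for intermediaries.} When interests are close, the first-order advantage of a mediator over a single report can be obtained in three exchanges. A fourth adds nothing at that order.

\subsection{Limitations}

The results are first-order statements about the best equilibrium. We do not claim that $L_3(b)=L_M(b)$ at a fixed bias, and we give no rate of convergence. Babbling remains an equilibrium, and the equilibria we construct are intricate. The density must be smooth and positive on a compact set. In several dimensions we treat only quadratic losses with a constant bias, and we match the optimal loss rather than every outcome. The exact first-order loss from two rounds remains open.

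\appendix

\section{Proof of Lemma~\ref{lem:cert}}\label{app:cert}

By Fubini's theorem and $w([0,1])=0$, every absolutely continuous $v$ satisfies
\begin{equation}\label{eq:parts}
\int v\,dw=\int\lambda v'\,d\theta.
\end{equation}

\emph{Part (i).} Obedience implies $a\in(0,1)$ almost surely. Divide \eqref{eq:cert} by $f(\theta)$ and take the expectation given $a$. Obedience removes the term in $g(a)$, so no regularity of $g$ is needed. Averaging over $a$ gives
\[
b\int q\,dm_b\ge-I,\qquad I=\int\E[\lambda S^0_\theta-\omega S^0\mid\theta]\,d\theta.
\]
By \eqref{eq:parts}, \eqref{eq:env} and $w^s\le0$, we have $\int(\lambda W'-\omega W)\,d\theta=\int W\,dw^s\le Cb^2$. By \eqref{eq:taylor} and \eqref{eq:env}, the left side equals
\[
I+b\int\E[\lambda e_\theta-\omega e\mid\theta]\,d\theta=I+b\int\lambda\tau+o(b).
\]
The last step is dominated convergence, since $\E[\,|a-\theta|\mid\theta]\to0$ in measure. Hence $-I\ge b\int\lambda\tau+o(b)$.

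\emph{Part (ii).} For $r\in C[0,1]$, let $\Phi(r)$ be the infimum of $\int q\,dm_J$ over schemes, possibly empty, with $\Gamma J-r$ constant. Scaling and joining schemes shows that $\Phi$ is sublinear. The signals $(\alpha_k,C\|r\|_\infty\nu_k+X_kr)$ show that $\Phi(r)\le C\|r\|_\infty$. Also $\Phi(r)\ge\Phi(\bar\tau)-\Phi(\bar\tau-r)>-\infty$.

By the Hahn--Banach and Riesz theorems, there is a finite signed measure $w$ with $\int r\,dw\le\Phi(r)$ for all $r$, and with equality at $\bar\tau$. Since $\Phi(\pm1)\le0$, it has total mass zero. By \eqref{eq:parts}, $\int\lambda\tau=\kappa_q$.

Fix $a\in(0,1)$. For continuous $j\ge0$, put
\[
H(j)=\int j\bigl[f(a-\theta)^2q+\lambda S^0_\theta\bigr]d\theta-\int jS^0\,dw.
\]
Taking $r=\Gamma_aj$ shows that $H(j)\ge0$ whenever $O_aj=0$. The map $O_a$ takes the functions $j\ge0$ onto $\R$. So $o\mapsto\inf\{H(j):O_aj=o\}$ is finite and sublinear, and has a linear minorant $o\mapsto-g(a)o$. Thus $H+g(a)O_a$ is a nonnegative measure.

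Its singular part is $-S^0(a,\cdot)w^s$. Using two values of $a$ gives $w^s\le0$. Its density is the left side of \eqref{eq:cert}. This density is nonnegative at every common Lebesgue point of $\omega$ and $\lambda$, and these points do not depend on $a$.\qed

\section{Proofs for Section~\ref{sec:fewer}}\label{app:fewer}

\subsection{Two identities}

Take a mediated outcome with loss $L=O(b)$. Let $\lambda$ be Lipschitz with $\lambda(1)=0$, and put $\gamma=\lambda/f$. Integrate $(\lambda W)'$, using \eqref{eq:env} and the obedience condition $\E[\gamma(a)(a-\theta)]=0$. This gives
\begin{equation}\label{eq:id}
\E\Bigl[-\frac{\lambda'(\theta)}{f(\theta)}(a-\theta)^2-2\bigl(\gamma(a)-\gamma(\theta)\bigr)(a-\theta)\Bigr]=2b\int\lambda\beta+\lambda(0)W(0)+o(b).
\end{equation}
The error is $O(b\,\E|a-\theta|)$, uniformly over $\lambda$ of bounded Lipschitz norm.

Let $\theta_r=1-r(1-\theta)$ and
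\[
G(\theta)=\frac{\lambda^*(\theta)}{(1-\theta)f(\theta)}=\int_0^1r^2\frac{f(\theta_r)}{f(\theta)}\,dr,\qquad
G'(\theta)=\int_0^1r^2\frac{f(\theta_r)}{f(\theta)}\,\frac{\psi(\theta_r)-\psi(\theta)}{1-\theta}\,dr.
\]
So $G'\ge0$ if $\psi$ is nondecreasing, and $G'\ge c$ if $\psi'>0$. Since $-(\lambda^*)'/f=1-2G$, taking $\lambda=\lambda^*$ in \eqref{eq:id} gives
\begin{equation}\label{eq:id2}
L=2b\int\lambda^*\beta+\lambda^*(0)W(0)+2\,\E\bigl[(1-a)(G(a)-G(\theta))(a-\theta)\bigr]+o(b).
\end{equation}

\subsection{Proof of Lemma~\ref{lem:closed}}

If $\psi$ is nondecreasing, \eqref{eq:id2} and \eqref{eq:env} give $\kappa\ge2\int\lambda^*\beta$.

For the upper bound, take a certificate for $q\equiv1$ with $2\int\lambda\beta=\kappa$. Condition \eqref{eq:cert} reads
\begin{equation}\label{eq:qcert}
(f-\omega)(\theta)\,(a-\theta)^2+2\bigl(g(a)f(\theta)-\lambda(\theta)\bigr)(a-\theta)\ge0.
\end{equation}
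For $\theta>a$ this says $2g(a)f\le2\lambda+(\theta-a)(f-\omega)$. Average over $\theta\in(a,1)$. The last term averages to at most $\int_a^1|f-\omega|$, and $\lambda(1-)=w(\{1\})\le0$. Hence $\limsup_{a\uparrow1}g(a)\le0$. Letting $a\uparrow1$ in \eqref{eq:qcert} now gives $2\lambda\le(1-\theta)(f-\omega)$ a.e.

The Lipschitz function $v(\theta)=2(1-\theta)^2\int_0^\theta\beta(x)(1-x)^{-2}dx$ is nonnegative and solves $v'+2v/(1-\theta)=2\beta$. By \eqref{eq:parts} and $w^s\le0$,
\[
\kappa=\int v\,dw+\int\frac{2\lambda v}{1-\theta}\le\int v\omega+\int v(f-\omega)=\int vf=2\int\lambda^*\beta.
\]
For $\beta\equiv1$ we have $v=2\theta(1-\theta)$.\qed

\subsection{Proof of Theorem~\ref{thm:fewer}(i)}

Write $\varphi=f'/f$. The function $\lambda_1=\frac13f^{2/3}\int_\theta^1f^{1/3}$ solves $f+3\lambda'-2\varphi\lambda=0$. Equivalently, $-\lambda'/f-2\gamma'=1$. One-round equilibria are interval partitions. If their loss is $O(b)$, the intervals shrink uniformly, so the left side of \eqref{eq:id} with $\lambda=\lambda_1$ is $L+o(b)$. Since $2\int\lambda_1=\kappa_1$, we get $\liminf L_1/b\ge\kappa_1$.

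Next take a certificate with $2\int\lambda=\kappa$, and put $\gamma=\lambda/f$. Divide \eqref{eq:qcert} by $|a-\theta|$ and average over short intervals on each side of $a$. This shows that $g(a)=\gamma(a)$ wherever $\lambda$ is continuous. For such $a$ and almost every $\theta$,
\begin{equation}\label{eq:chord}
1-\frac{\omega(\theta)}{f(\theta)}+2\,\frac{\gamma(a)-\gamma(\theta)}{a-\theta}\ge0.
\end{equation}
Since $\lambda'=-\omega$ a.e., letting $a\to\theta$ gives $N:=f-3\omega-2\varphi\lambda\ge0$ a.e. The function $v=\frac23f^{-2/3}\int_0^\theta f^{2/3}$ satisfies $3v'+2\varphi v=2$ and $\int vf=\kappa_1$. Hence, by \eqref{eq:parts},
\[
\kappa_1-\kappa=\int vN\,d\theta-3\int v\,dw^s\ge0.
\]

Suppose equality holds. Then $N=0$ a.e.\ and $w^s$ vanishes on $(0,1]$, so $\lambda=\lambda_1$ on $(0,1)$. Now \eqref{eq:chord} says that every chord of $\gamma$ from $\theta$, to either side, has slope at least $\gamma'(\theta)$. This forces $\gamma''=0$, so $\gamma=k(1-\theta)$ for some $k$. The differential equation becomes $1-3k+k(1-\theta)\varphi=0$. Setting $\theta=1$ gives $k=1/3$, and then $\varphi\equiv0$. So $f$ is uniform.

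Finally, let $f$ put weight $\varepsilon$ on the uniform density and the rest on a density proportional to $e^{-\theta/\varepsilon}$. Lemma~\ref{lem:closed} gives $\kappa\le2\,\E\theta\le3\varepsilon$. On the other hand, $\kappa_1\ge\frac23\int_0^\varepsilon f^{2/3}\int_{1/2}^1f^{1/3}\ge c\,\varepsilon^{2/3}$, with $c$ independent of small $\varepsilon$.\qed

\subsection{Proof of Theorem~\ref{thm:fewer}(ii)}

It suffices to consider two-round equilibria with $L\le2\kappa b$. By \eqref{eq:id2}, they satisfy $W(0)\le Cb$ and
\begin{equation}\label{eq:slack}
L\ge\kappa b+c\,\E[(1-a)(a-\theta)^2]-o(b).
\end{equation}

\emph{Step 1: few types can reach a high action.} Let $x$ and $y$ be the first messages of the expert and the principal. Then $y$ is independent of $(\theta,x)$. The action is the posterior mean, so it does not depend on the principal's second message. Given $(x,y)$, single crossing makes $\theta$ and $a$ comonotone. We can therefore represent the equilibrium distribution using a uniform variable $U$, independent of $(x,y)$, such that $\theta$ is the $U$-quantile of the posterior after $x$ and $a$ is nondecreasing in $U$.

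Fix $\delta\in(0,1/2)$. Let $u(x)$ be the infimum of those $u<1$ with $\E[\theta\mid x,U\ge u]\ge1-\delta$, or $1$ if there are none. Put $\mathcal E=\{U\ge u(x)\}$. Given $(x,y)$, the event $\{a\ge1-\delta\}$ is an upper interval of $U$ on which $\theta$ has mean at least $1-\delta$. Hence $a<1-\delta$ almost surely outside $\mathcal E$. Also $\E[(1-\theta)\one_{\mathcal E}]\le\delta\,\Prob(\mathcal E)$. Markov's inequality gives $\Prob(\mathcal E)\le2\,\Prob(\theta\ge1-2\delta)\le C\delta$.

\emph{Step 2: these types bear little of the loss.} The event $\mathcal E$ depends only on $(x,U)$, which is independent of $y$. Both of the expert's messages are optimal, so $\E[S\mid x,U]=W(\theta)$. With $\chi(\theta)=\Prob(\mathcal E\mid\theta)$, it follows that $\E[\one_{\mathcal E}S]=\E[\chi(\theta)S]$.

Apply \eqref{eq:id} with $\lambda=\int_\theta^1\chi f$. Here $0\le\lambda\le\Prob(\mathcal E)$ and $\gamma'=-\chi-\varphi\gamma\le C\delta$. Therefore
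\[
\E[\one_{\mathcal E}(a-\theta)^2]=\E[\chi(\theta)(a-\theta)^2]+o(b)\le C\delta b+o(b),
\]
with $C$ independent of $\delta$.

\emph{Step 3.} The two steps give $\E[(1-a)(a-\theta)^2]\ge\delta(\kappa-C\delta)b-o(b)$. Choose $\delta<\kappa/C$ and use \eqref{eq:slack}.\qed

\section{Proof of Theorem~\ref{thm:multi}}\label{app:multi}

Normalize $S=|a-\theta|^2-2b\beta\cdot(a-\theta)$. A signal now has $\alpha$ in the interior of $\Theta$, and obedience reads $\E[j(\theta)(\alpha-\theta)]=0$. The \emph{moments} of a family $(\alpha_k,j_k)$ are $z=(v,u)$, where
\[
v=\sum_kj_k|\alpha_k-\theta|^2,\qquad u=\sum_kj_k(\alpha_k-\theta).
\]
For a continuous vector field $\tau$, a scheme is \emph{$\tau$-balanced} if, for some $C$ and all $\theta,\theta'\in\Theta$,
\begin{equation}\label{eq:bal}
v(\theta)\le v(\theta')+\bigl(\tau(\theta')-2u(\theta')\bigr)\cdot(\theta-\theta')+C|\theta-\theta'|^2.
\end{equation}

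\subsection{Adjustable signals}

Choose $(\alpha_1,\dots,\alpha_n)\in\Theta^n$ to minimize
\[
\E\Bigl[(1-\tfrac1n)\min_k|\alpha_k-\theta|^2+\tfrac1{n^2}\sum_k|\alpha_k-\theta|^2\Bigr].
\]
Let $V_k$ be the set of states nearest to $\alpha_k$, with ties going to the lowest index. Put $\nu_k=(1-\frac1n)\one_{V_k}+n^{-2}$. By optimality, $\alpha_k$ is the mean of $\theta$ under the weight $\nu_k$, so it is interior and obedient. The scheme $(\alpha_k,\nu_k)$ is $0$-balanced, because $v(\theta)\le\sum_k\nu_k(\theta')|\alpha_k-\theta|^2$. We call it the \emph{neutral} scheme.

As $n\to\infty$ the minimum tends to zero, so the points become dense in $\Theta$. Fix $n$ so large that no nonzero polynomial of degree at most three vanishes at all of them. From now on, the functions $j$ in a scheme must be uniformly continuous on each $V_k$. Each nonempty $V_k$ is convex and has interior points. Such functions are therefore Riemann integrable, and they vanish everywhere if they vanish almost everywhere.

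Let $\mathcal G$ be the space of fields $g(\theta)=g_0+c_g\theta+\Omega\theta$, with $c_g\in\R$ and $\Omega$ skew-symmetric. They satisfy
\begin{equation}\label{eq:sim}
g(a)\cdot(a-\theta)=c_g|a-\theta|^2+g(\theta)\cdot(a-\theta).
\end{equation}
For a finite measure $p$, call $z=(v,u)$ \emph{$p$-admissible} if $\int(c_gv+g\cdot u)\,dp=0$ for all $g\in\mathcal G$. By \eqref{eq:sim}, a family that is obedient under $p$ has $p$-admissible moments. The converse holds in the following form.

\begin{lemma}\label{lem:mcontrol}
Let $p$ lie in a small enough weak neighbourhood of the prior. Every bounded $p$-admissible $z$ is the moment pair of signed functions $x_1,\dots,x_n$ attached to the neutral actions, with $\int x_k(\alpha_k-\theta)\,dp=0$ and $\|x\|_\infty\le C\|z\|_\infty$. If $z$ is continuous, so is $x$.
\end{lemma}

\begin{proof}
The matrix $Q(\theta)$ that maps $x(\theta)$ to its moments is onto, since no nonzero quadratic vanishes at all $\alpha_k$. Start with $x=Q^\top(QQ^\top)^{-1}z$. Let $o_p(x)=(\int x_k(\alpha_k-\theta)\,dp)_k$. By \eqref{eq:sim}, $o_p(x)$ lies in the orthogonal complement $\mathcal H$ of $\{(g(\alpha_k))_k:g\in\mathcal G\}$. So does $o_p(y)$ whenever $Qy\equiv0$.

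We claim that, for $p$ equal to the prior, the vectors $o_p(y)$ with $y$ continuous and $Qy\equiv0$ span $\mathcal H$. Suppose $(g_k)_k$ is orthogonal to all of them. Take $y(\theta)$ to be the projection of $(g_k\cdot(\alpha_k-\theta))_k$ on the kernel of $Q(\theta)$. Then $\E|y|^2=0$, so $y\equiv0$. For every $\theta$, the numbers $g_k\cdot(\alpha_k-\theta)$ are thus the values at the $\alpha_k$ of a polynomial in $\mathcal Q=\operatorname{span}\{1,a^{(1)},\dots,a^{(d)},|a|^2\}$.

Comparing coefficients in $\theta$, the same is true of each coordinate of $g_k$ and of $g_k\cdot\alpha_k$. So $g_k=g_0+A\alpha_k+|\alpha_k|^2g_*$ for some $g_0$, $A$ and $g_*$. The cubic $a\cdot(g_0+Aa+|a|^2g_*)$ agrees with a member of $\mathcal Q$ at every $\alpha_k$, hence everywhere. Therefore $g_*=0$ and $a\cdot Aa$ is a multiple of $|a|^2$. So $(g_k)_k$ comes from $\mathcal G$, which proves the claim.

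Fix finitely many $y$ whose vectors form a basis of $\mathcal H$. For $p$ near the prior they still form a basis, with bounded inverse. Subtract from $x$ the combination that cancels $o_p(x)$.
\end{proof}

Let $\mathcal V$ be the space of continuous fields $\tau$ for which some smooth $v$ makes $(v,(\tau-\nabla v)/2)$ admissible under the prior. Admissibility imposes finitely many linear equations, so $v$ can be chosen with $\|v\|_{C^2}\le C\|\tau\|_\infty$. Apply Lemma~\ref{lem:mcontrol} and add $C\|\tau\|_\infty$ times the neutral scheme. The result is a $\tau$-balanced scheme. Hence
\[
\Phi(\tau)=\inf\{\E v:\ \text{$(v,u)$ are the moments of a $\tau$-balanced scheme}\}
\]
is sublinear on $\mathcal V$, with $0\le\Phi(\tau)\le C\|\tau\|_\infty$. The constant field $2\beta$ lies in $\mathcal V$: take $v=2\beta\cdot(\theta-\E\theta)$. Put $\kappa=\Phi(2\beta)$.

\subsection{The conversation}

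Fix a $2\beta$-balanced scheme with moments $z=(v,u)$. At arbitrarily small cost, it contains a positive multiple of the neutral scheme. We construct equilibria with loss exactly $b\,\E v$. This proves $\limsup L_3/b\le\kappa$.

\emph{Step 1: lists on which $z$ is admissible.} Let $\Psi$ be a vector of functions forming a basis of $\{c_gv+g\cdot u:g\in\mathcal G\}$. Then $\E\Psi=0$ and $\E[\Psi\Psi^\top]$ is invertible. Put $D=b^{1/4}$. For $x$ in the torus $\R^d/8D\mathbb Z^d$, let $p_x$ give mass $(8D)^df(\theta)$ to each point $\theta\in\Theta$ of the lattice $x+8D\mathbb Z^d$. The measures $p_x$ average to the prior. So $\xi(x)=\int\Psi\,dp_x$ has mean zero. Uniformly in $x$, we have $\xi(x)\to0$ and $\Sigma_x:=\int\Psi\Psi^\top dp_x\to\E[\Psi\Psi^\top]$.

Let $\mathcal K(x,\cdot)$ be the uniform distribution on the points $x'$ of the torus at sup-distance at least $D$ from $x$. This kernel is symmetric. It omits a fraction $4^{-d}$ of the torus, so it shrinks the sup norm of a mean-zero function by a factor of at least three. Thus $\zeta=\sum_{l\ge0}\mathcal K^l\xi$ is $o(1)$ and solves $\zeta-\mathcal K\zeta=\xi$. Define
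\[
y(x,x')=\Sigma_x^{-1}\bigl(\zeta(x)-\zeta(x')-\xi(x)\bigr).
\]
It is $o(1)$ and has mean zero under $\mathcal K(x,\cdot)$.

A type $\theta$ on lattice $x$ privately draws $x'$ with density $1+y(x,x')\cdot\Psi(\theta)$ relative to $\mathcal K(x,\cdot)$. She names the unordered pair $\{x,x'\}$. The entries of this list are the individual types on the two lattices, and they are at least $D$ apart. The posterior is proportional to
\[
p=\tfrac12\bigl(1+y(x,x')\cdot\Psi\bigr)p_x+\tfrac12\bigl(1+y(x',x)\cdot\Psi\bigr)p_{x'}.
\]
By construction $\int\Psi\,dp=0$, so $z$ is $p$-admissible. So is $z_b=(v+2b\beta\cdot u,\,u)$, because $\int u\,dp=0$. The measures $p$ converge to the prior on each Riemann integrable function, uniformly over lists.

\emph{Step 2: exact moments.} A plan gives entry $\theta_i$ the moments
\[
z^\pi_i=\sum_{A\ni i}\pi_A\bigl(|a_A-\theta_i|^2,\ a_A-\theta_i\bigr).
\]
Since $a_A$ is the $p$-mean of $A$, every $z^\pi$ is $p$-admissible. Let $r$ be $p$-admissible, with $\|r\|_\infty$ below a small fixed constant. Add the functions that Lemma~\ref{lem:mcontrol} provides for $r$ to the neutral signals of the scheme. The resulting family has moments $z+r$. Its signals have $p$-mass bounded away from zero and are obedient under $p$ up to $o(1)$.

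Sample random subsets $A_k$ from these signals as in Step~3 of the proof of Proposition~\ref{prop:implement}. Each atom of $p$ has mass $O(D^d)$. Chebyshev's inequality therefore shows again that the mean of $A_k$ converges in probability to the $k$th action, conditional on any one entry being included. This yields a plan with $z^\pi=z_b+r+o(1)$, uniformly over $r$ and over lists. Lemma~\ref{lem:hit}, applied in the space of $p$-admissible vectors, gives a plan with $z^\pi=z_b$. Taking the solution of least Euclidean norm makes the plan measurable in the list.

\emph{Step 3: incentives.} Suppose type $\theta$ behaves as entry $\theta'$ of any list. Expanding the square, her loss is
\[
|\theta-\theta'|^2+b\bigl[v(\theta')+(2\beta-2u(\theta'))\cdot(\theta-\theta')\bigr].
\]
For small $b$, \eqref{eq:bal} shows that this is at least $bv(\theta)$, which is her truthful loss on every list containing her. The proof of Lemma~\ref{lem:commit} does not use the dimension, so we have an equilibrium. The principal loses $b\,\E[v+2b\beta\cdot u]=b\,\E v$.

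\subsection{The bound for mediators}

By the Hahn--Banach and Riesz theorems, there is a finite vector measure $\lambda$ on $\Theta$ with $\int\tau\cdot d\lambda\le\Phi(\tau)$ on $\mathcal V$ and $\int2\beta\cdot d\lambda=\kappa$. A single signal $(a,j)$ with smooth $j$ is $\tau$-balanced for $\tau=|a-\theta|^2\nabla j$, and this field lies in $\mathcal V$. For interior $a$, the obedience map takes the smooth functions $j\ge0$ onto $\R^d$. As in Appendix~\ref{app:cert}, there is then a vector $g(a)$ such that
\[
\int|a-\theta|^2\nabla j\cdot d\lambda\le\int j\bigl[|a-\theta|^2+g(a)\cdot(a-\theta)\bigr]f\,d\theta
\]
for all smooth $j\ge0$ on $\R^d$.

A nonnegative distribution is a measure, so the left side is a finite measure applied to $j$. Sum over two distinct actions, and let $Z>0$ be the sum of their squared distances from $\theta$. Since $\nabla\phi=Z\nabla(\phi/Z)+(\phi/Z)\nabla Z$, there is a finite signed measure $w$ on $\Theta$ with
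\begin{equation}\label{eq:div}
\int\phi\,dw=\int\nabla\phi\cdot d\lambda\quad\text{for all smooth }\phi.
\end{equation}
The previous inequality becomes
\begin{equation}\label{eq:mcert}
\bigl[|a-\theta|^2+g(a)\cdot(a-\theta)\bigr]f\,d\theta-2(a-\theta)\cdot d\lambda-|a-\theta|^2dw\ge0.
\end{equation}
It holds separately for the absolutely continuous and singular parts. For the former, it holds at Lebesgue points for all interior $a$ at once. For the latter, take densities with respect to $|\lambda^s|+|w^s|$. By continuity in $a$, it then holds almost everywhere for all $a\in\Theta$ at once.

Take mediated outcomes with loss $L\to0$. Extend $W$ to $\R^d$ as the minimum expected loss over the weak closure of the mediator's lotteries. Wherever $W$ is differentiable, $\nabla W=-2\,\E(a-\theta)+2b\beta$ under any minimizing lottery. The functions $W$ are uniformly Lipschitz near $\Theta$, are at least $-Cb^2$, and have mean tending to zero. So $W\to0$ uniformly on $\Theta$, and the same holds for $\E|a-\theta|$ under the minimizing lotteries.

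Mollify $W$ at scale $\epsilon$ to get $W_\epsilon$. By \eqref{eq:div}, $\int\nabla W_\epsilon\cdot d\lambda-\int W_\epsilon\,dw=0$. We split this expression into two parts.
\begin{itemize}[leftmargin=2.2em]
\item \emph{Singular part.} Up to $O(\epsilon)$, the values $W_\epsilon(\theta)$ and $\nabla W_\epsilon(\theta)$ are the expectations of $S$ and $\nabla_\theta S$ under one mixture of nearby minimizing lotteries. By \eqref{eq:mcert}, the lower limit of this part as $\epsilon\to0$ is at least $b\int2\beta\cdot d\lambda^s-o(b)$.
\item \emph{Absolutely continuous part.} Dominated convergence lets us replace $W_\epsilon$ by $W$. The action is interior almost surely, since a posterior mean on the boundary forces $\theta$ onto the boundary. By \eqref{eq:mcert} and obedience, this part is at least $-L+b\int2\beta\cdot d\lambda^{ac}-o(b)$.
\end{itemize}
Adding the two parts gives $L\ge b\int2\beta\cdot d\lambda-o(b)=\kappa b-o(b)$.

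Finally, let $\gamma$ be a smooth field supported in the interior of $\Theta$, with $\E[\beta\cdot\gamma]>0$ and small $C^1$ norm. Then $d\lambda=f\gamma\,d\theta$, $dw=-\operatorname{div}(f\gamma)\,d\theta$ and $g=2\gamma$ satisfy \eqref{eq:div} and \eqref{eq:mcert}. The same argument gives $\kappa\ge2\,\E[\beta\cdot\gamma]>0$.\qed

\end{document}
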